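\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\Wbar{\overline{W}}

\begin{document}
\title{Multiplicative decompositions of shifted smooth numbers and related sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a shift of the set of smooth numbers can be a product set. For every $0<\eps<1$ and every integer $h\neq 0$, we show that the set of all $n+h$ with $P^+(n)\leq n^{\eps}$ differs in infinitely many elements from every product set $AB$ with $|A|,|B|\geq 2$. This settles the multiplicative analogue of a conjecture of S\'ark\"ozy. Gy\H{o}ry, Hajdu and S\'ark\"ozy had obtained this conclusion for $h=1$ with $n^\eps$ replaced by a small multiple of $\log n$. We also treat other conditions on the size of $P^+(n)$, and we allow the product set to omit $O(x/\log^{\delta}x)$ elements up to $x$. The proofs rest on a two-point correlation estimate with an arbitrary logarithmic saving, which we deduce from a recent transference theorem for dilation graphs.
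\end{abstract}
\maketitle

\section{Introduction}

For any two subsets $A,B$ of $\N\coloneqq\{1,2,\ldots\}$, we can form the \emph{product set}
\[
AB\coloneqq\{ab: a\in A,\ b\in B\}.
\]
We say that a set of integers has an \emph{asymptotic multiplicative decomposition} if it differs in only finitely many elements from some $AB$ with $|A|,|B|\geq 2$.\footnote{A set with no such decomposition is called \emph{totally m-primitive} in \cite{ghs1}, \cite{ghs2}.} Asymptotic additive decompositions are defined in the same way, using the sumset $A+B$.

A set that is defined by a nontrivial condition on prime factors is expected to have no additive decomposition, and its nonzero shifts are expected to have no multiplicative one. The second expectation was confirmed for the shifted primes by Elsholtz \cite{elsholtz}. See \cite{yip} for shifted powers, and \cite{kyy} for shifted subgroups of finite fields. The primes and the powers both have density zero. In this paper we consider sets of positive density, defined by the size of the largest prime factor $P^+(n)$.

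\subsection{Shifted smooth numbers}

For $0<\eps<1$, let
\[
\mathcal S_\eps\coloneqq\{n\in\N: P^+(n)\leq n^{\eps}\}.
\]
S\'ark\"ozy \cite{sarkozy} conjectured that $\mathcal S_\eps$ has no asymptotic additive decomposition. Elsholtz and Harper \cite{eh} ruled out decompositions into three summands when $\eps$ is small.

The multiplicative counterpart of this problem was taken up by Gy\H{o}ry, Hajdu and S\'ark\"ozy \cite{ghs1}. Using the theory of $S$-unit equations, they showed that $\{n+1:P^+(n)\leq y(n)\}$ has no asymptotic multiplicative decomposition if $y(n)$ increases to infinity and $y(n)<2^{-32}\log n$. Their sequel \cite{ghs2} concerns the opposite extreme of very large $y(n)$. As far as we know, the range $y(n)=n^{\eps}$ of S\'ark\"ozy's conjecture has remained open for every $\eps$. We resolve it in full.

\begin{theorem}[Shifted smooth numbers]\label{thm:smooth}
Let $0<\eps<1$, and let $h$ be a nonzero integer. Then $\mathcal S_\eps+h$ has no asymptotic multiplicative decomposition.
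\end{theorem}

The hypothesis $h\neq 0$ is necessary, since $\{1,2\}\cdot\mathcal S_\eps$ agrees with $\mathcal S_\eps$ up to a finite set. We make no claim about the additive conjecture.

\subsection{Results on product sets}

For a nonempty open interval $I\subset(0,1)$, write
\[
\mathcal N_I\coloneqq\Big\{n\geq 2:\frac{\log P^+(n)}{\log n}\in I\Big\}.
\]
This set has positive density by Dickman's theorem \cite{dickman}. Our main theorem says that a shifted product set cannot nearly cover one such set while avoiding another.

\begin{theorem}[Main theorem]\label{thm:main}
Let $I,I'\subset(0,1)$ be nonempty open intervals, let $h$ be a nonzero integer, and let $\delta>0$. Let $A,B\subset\N$ satisfy $|A|,|B|\geq 2$. Suppose that, as $x\to\infty$, all but $O(x/\log^{\delta}x)$ of the elements of $\mathcal N_I\cap[1,x]$ lie in $AB-h$. Then $AB-h$ contains infinitely many elements of $\mathcal N_{I'}$.
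\end{theorem}

Theorem \ref{thm:smooth} follows on taking $I=(0,\eps)$ and $I'=(\eps,1)$. Other choices give the same conclusion for the nonzero shifts of $\{n:n^{\alpha}<P^+(n)\leq n^{\beta}\}$, whenever $0\leq\alpha<\beta\leq1$ and $(\alpha,\beta)\neq(0,1)$.

The main step towards Theorem \ref{thm:main} is the following bound.

\begin{theorem}[Few multipliers suffice]\label{thm:few}
Let $I\subset(0,1)$ be a nonempty open interval, let $h$ be a nonzero integer, and let $C\geq 1$. For $x\geq 3$ and every nonempty set of integers $B\subset[1,\log^{C}x]$, we have
\[
|\{a\leq x: ab-h\notin\mathcal N_I\text{ for all }b\in B\}|\ll_{I,h,C}\frac{x\log^2x}{|B|}.
\]
\end{theorem}

For earlier work on large prime factors of shifted products, we refer to S\'ark\"ozy and Stewart \cite{ss} and to Matom\"aki \cite{matomaki}.

\subsection{Proof strategy}

Two sets of density $(\log x)^{-1/2}$ can have a product set of positive density, as one sees by splitting the primes into two classes. To exclude decompositions of this shape by a second moment argument, we need to save more than $(\log x)^{1/2}$ in the correlation between the events $ab-h\in\mathcal N_{I'}$ and $ab'-h\in\mathcal N_{I'}$. We obtain an arbitrary logarithmic saving in Theorem \ref{thm:corr}, after weighting both integers so that they have many small prime factors.

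Multiplication by a small prime does not affect large prime factors. Hence a correlation at $(m,m+k)$ is also a correlation at $(Dm,Dm+Dk)$ for many $D$, and one can hope to compare it with an average over shifts. This idea was used by Tao \cite{tao}, and was made quantitative by Helfgott and Radziwi\l\l{} \cite{hr} and by Pilatte \cite{pilatte}. We use it through the transference theorem of the OpenAI preprint \cite{openai}, which is stated as Theorem \ref{thm:transfer} below and is not reproved here. It is the only input to this paper that is not classical. The framework of \cite{openai} has also been applied to divisor correlations by Walsh \cite{walsh}.

Our route from the transference theorem to Theorem \ref{thm:corr} follows the one in \cite{openai}, where a correlation estimate for other functions is obtained. In particular, the two-block comparison in Section \ref{sec:compare} and the plan for the major arcs in Section \ref{sec:short} come from that paper. The treatment of the short Dirichlet polynomial in Section \ref{sec:short} goes back to Matom\"aki and Radziwi\l\l{} \cite{mr}. We give full proofs of the versions that we need.

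Theorem \ref{thm:few} then follows from Chebyshev's inequality. In a counterexample to Theorem \ref{thm:main}, one of $A,B$ has many elements below any given power of $\log x$, so the other is sparse at scale $x$. We show that the two sets cannot exchange these roles infinitely often. Thus one of them, say $A$, has a convergent sum of reciprocals. Most elements of $AB$ without small prime factors then lie in $B$, and a second application of Theorem \ref{thm:corr} gives a contradiction.

\subsection{Notation}

Throughout, $x$ is large and $L\coloneqq\log x$. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $e(\theta)\coloneqq e^{2\pi i\theta}$. We write $n\sim Y$ for $Y\leq n<2Y$, and $A(y)\coloneqq|A\cap[1,y]|$. Implied constants may depend on all the parameters that are fixed as $x\to\infty$. A quantity is \emph{negligible} if it is $O_N(L^{-N})$ for every $N$.

\section{A correlation estimate}\label{sec:corr}

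Fix $0<\sigma\leq 1/20$ and $0<\eta\leq 1/100$, and put $s_0\coloneqq\lfloor\sigma\log L\rfloor$.

\begin{definition}[Groups of primes]
The \emph{small groups} are the sets
\[
\{p:2^iL^{0.1}<\log p\leq 2^{i+1}L^{0.1}\},\qquad 0\leq i<s_0,
\]
and the \emph{big groups} are the sets
\[
\{p:2^iL^{0.3}<\log p\leq 2^{i+1}L^{0.3}\},\qquad 0\leq i<2s_0.
\]
We denote the groups by $\mathcal P_\gamma$, with $\gamma\in\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. Here $\Gamma_0$ indexes the small groups, and $\Gamma_1$ and $\Gamma_2$ each index half of the big groups. Their elements are the \emph{group primes}. A function $G$ is \emph{invariant} if $G(pn)=G(n)$ for all $n\in\N$ and all group primes $p$.
\end{definition}

The small groups lie below $\exp(L^{0.2})$ and the big groups lie below $\exp(L^{0.4})$. By Mertens' theorem, $V_\gamma\coloneqq\sum_{p\in\mathcal P_\gamma}1/p=\log 2+o(1)$. Let $\omega_\gamma(n)$ be the number of primes in $\mathcal P_\gamma$ that divide $n$, let $\omega_*\coloneqq\sum_\gamma\omega_\gamma$, and define
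\[
W_\gamma(n)\coloneqq V_\gamma^{-1}\omega_\gamma(n)2^{1-\omega_\gamma(n)},\qquad W\coloneqq\prod_{\gamma\in\Gamma}W_\gamma.
\]
Let $\Wbar$ be the mean of the periodic function $W$. We have $0\leq W_\gamma\leq 2$, and the mean of $W_\gamma$ is at least $\prod_{p\in\mathcal P_\gamma}(1-1/p)\geq 1/e$. Therefore
\begin{equation}\label{eq:W}
0\leq W\leq L^{3\sigma},\qquad \Wbar\geq L^{-3\sigma}.
\end{equation}

\begin{definition}[Centred divisor sums]
A set of integers $\mathcal E\subset[1,x^{1-4\eta}]$ is \emph{admissible} if none of its elements has a prime factor $p\leq x^{\eta}$. For such a set we put
\[
\Phi_{\mathcal E}(n)\coloneqq\sum_{l\in\mathcal E}1_{l\mid n},\qquad \kappa_{\mathcal E}\coloneqq\sum_{l\in\mathcal E}\frac1l,\qquad F_{\mathcal E}\coloneqq\Phi_{\mathcal E}-\kappa_{\mathcal E}.
\]
\end{definition}

Both $\Phi_{\mathcal E}$ and $F_{\mathcal E}$ are invariant, and both are $O_\eta(1)$ on $[1,x^2]$.

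\begin{theorem}[Correlation estimate]\label{thm:corr}
Fix $C,N\geq 1$. For all large $x$ there is a weight $w\colon\N\to\R$ with
\begin{equation}\label{eq:w}
\frac1n1_{[x^{1-\eta},\,x]}(n)\leq w(n)\leq\frac1n1_{[x^{1-2\eta},\,x^{1+\eta}]}(n)
\end{equation}
for which the following holds. Let $F=F_{\mathcal E}$ with $\mathcal E$ admissible, and let $G$ be invariant with $|G|\leq C$ on $[1,x^2]$. Let $\pi\colon\Z\to\C$ have period at most $L^C$, with $|\pi|\leq1$. For $i=1,2$ let $\ell_i(n)=a_in+b_i$ have integer coefficients, with $1\leq a_i\leq L^C$, $|b_i|\leq L^C$ and $a_1b_2\neq a_2b_1$. Then
\begin{equation}\label{eq:corr}
\sum_n w(n)\pi(n)\,(FW)(\ell_1(n))\,(GW)(\ell_2(n))\ll_{\sigma,\eta,C,N}L^{-N}.
\end{equation}
\end{theorem}

The proof occupies Sections \ref{sec:transfer} to \ref{sec:proof}. We first record two elementary lemmas. Put $r\coloneqq\lfloor L^{0.01}\rfloor$.

\begin{lemma}[Truncation]\label{le:trunc}
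Let $\Psi$ be a function on the subsets of a finite set, with $|\Psi|\leq 1$. There are coefficients $c_U$, with $c_\emptyset=\Psi(\emptyset)$ and $|c_U|\leq 2^{|U|}$, such that for every subset $S$ we have
\[
\Big|\Psi(S)-\sum_{U\subset S,\ |U|\leq r}c_U\Big|\leq 3^{r+1}\binom{|S|}{r+1}\leq(3/5)^{r}\,6^{|S|}.
\]
\end{lemma}

\begin{proof}
Take $c_U\coloneqq\sum_{U'\subset U}(-1)^{|U\setminus U'|}\Psi(U')$. If $|S|\leq r$, the left-hand side vanishes by M\"obius inversion. Otherwise it is at most $1+\sum_{j\leq r}2^j\binom{|S|}{j}$, and the first inequality follows from $\binom{|S|}{j}\leq\binom{|S|}{r+1}\binom{r+1}{j}$. The second follows from $5^{r+1}\binom{|S|}{r+1}\leq 6^{|S|}$.
\end{proof}

\begin{lemma}[Independence of the weights]\label{le:indep}
Let $\ell_1,\ell_2$ be non-proportional polynomials of degree one, with integer coefficients of size at most $x^2$. Suppose that neither vanishes identically modulo any group prime. Then on any interval of at least $x^{1/4}$ integers, the means of $W(\ell_1(n))$ and of $W(\ell_1(n))W(\ell_2(n))$ are $\Wbar$ and $\Wbar^2$ respectively, up to negligible errors.
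\end{lemma}

\begin{proof}
Both expressions are functions, bounded by $L$, of the set $S(n)$ of pairs $(i,p)$ such that $p$ is a group prime dividing $\ell_i(n)$. We apply Lemma \ref{le:trunc}. The truncated sum and the majorant $3^{r+1}\binom{|S(n)|}{r+1}$ are combinations of $x^{o(1)}$ indicator functions, with coefficients and periods of size $x^{o(1)}$. Their means on the interval therefore agree with their means over a complete period, up to $x^{-1/4+o(1)}$. Over a complete period, the mean of $6^{|S(n)|}$ is at most $\prod_p(1+72/p)=L^{O(1)}$, where $p$ runs over the group primes. So the majorant has negligible mean, and we may work over a complete period.

There, different primes behave independently. Compare the law of $(1_{p\mid\ell_1(n)},1_{p\mid\ell_2(n)})$ with that of two independent indicators of mean $1/p$. The total variation distance is $O(1/p^2)$, unless $p$ divides a leading coefficient or the resultant. For these $O(L)$ primes it is $O(1/p)$. The sum of all these distances is negligible, and the claim follows.
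\end{proof}

\section{The transference theorem}\label{sec:transfer}

In this section we state the result that we need from \cite[Section 3]{openai}.\footnote{In the notation of that paper, we take $(a,b,c,d)=(0.1,0.2,0.3,0.4)$, $\ell=1$, $q=1/4$, $\zeta=0$ and $\gamma=1/2$.}

Fix integers $J\geq m_0\geq1$, and put $M\coloneqq J+1$. A \emph{list} assigns to each \emph{slot} $(\gamma,j)\in\Gamma\times\{1,\ldots,M\}$ a prime in $\mathcal P_\gamma$, called its \emph{label}. A \emph{random label} from $\mathcal P_\gamma$ equals $p$ with probability $1/(V_\gamma p)$. A function of a list is \emph{symmetric} if it is unchanged when the slots within any group are permuted.

A \emph{pattern} $\nu$ consists of a set of \emph{free} slots and a coefficient $K_\nu$. The free slots lie in $(\Gamma_1\cup\Gamma_2)\times\{1,\ldots,J\}$, with at most $m_0$ in each group. The remaining slots with $j\leq J$ are \emph{shared}. We write $t_\gamma$ for the number of unshared slots in the group $\gamma$, which is one more than the number of free slots.

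A pattern relates a source list $\mathbf p$ to a target list $\mathbf p'$ that agrees with it in the shared slots. It also uses independent random \emph{auxiliary labels}, one for each free slot. The coefficient $K_\nu$ is a complex function of the auxiliary labels and of the big-group labels of $\mathbf p$ and $\mathbf p'$. Let $D$ be the product of the shared and auxiliary labels, and let $D_{\mathrm{big}}$ be the part of $D$ that comes from big groups. A finite family of patterns, which may depend on $x$ and $J$, determines two objects.

\begin{definition}[Ideal form]
Here we use only the big groups. We give the shared slots, the unshared source slots and the unshared target slots independent random labels, with repetitions allowed. For $\Theta\in\R$, put
\[
\mathfrak I_\Theta(\phi,\phi')\coloneqq\sum_\nu\E\big[K_\nu\,e(\Theta D_{\mathrm{big}})\,\phi(\mathbf p)\phi'(\mathbf p')\big].
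\]
Let $\|\mathfrak I_\Theta\|$ be the supremum of $|\mathfrak I_\Theta(\phi,\phi')|$ over symmetric $\phi,\phi'$ with $\E|\phi|^2=\E|\phi'|^2=1$.
\end{definition}

\begin{definition}[Physical operator]
A \emph{state} is a pair $(n,\mathbf p)$, where $n\in\Z$ and $\mathbf p$ is a list of distinct primes dividing $n$. Each state has mass $\prod_\gamma V_\gamma^{-M}$. For a nonzero integer $k$, put
\[
(\mathcal A_\nu g)(n,\mathbf p)\coloneqq\E\sum_{\mathbf p'}K_\nu\,2^{2M|\Gamma|-\omega_*(n)-\omega_*(n')}\prod_{\gamma}V_\gamma^{-t_\gamma}\;g(n',\mathbf p'),\qquad n'\coloneqq n+kD.
\]
The expectation is over the auxiliary labels. The sum is over the states $(n',\mathbf p')$ that agree with $\mathbf p$ in the shared slots, omitting the terms in which an auxiliary label occurs in $\mathbf p$ or $\mathbf p'$. Let $\mathcal A$ be $\sum_\nu\mathcal A_\nu$, composed on both sides with the orthogonal projection onto symmetric functions.
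\end{definition}

The operator $\mathcal A$ is bounded on the $L^2$ space of states, by \cite[Lemma 3.4]{openai}. Let $\mathbf 1_n$ be the indicator function of the states with first coordinate $n$.

\begin{theorem}[Local transference {\cite[Theorem 3.5]{openai}}]\label{thm:transfer}
For every $E>0$ there is $E'>0$, depending only on $E$ and $\sigma$, with the following property. Fix $m_0,C_1,C_2$, and then fix a sufficiently large $J$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_\nu\sup|K_\nu|\leq L^{C_1},\qquad\sup_{\Theta\in\R}\|\mathfrak I_\Theta\|\leq L^{-E'}.
\end{equation}
Put $R\coloneqq\lceil L^{0.52}\rceil$. Then for large $x$, $0<|k|\leq L^{C_2}$ and $x^{1/2}\leq X\leq x^2$, the mean of $\langle\mathbf 1_n,(\mathcal A\mathcal A^*)^R\mathbf 1_n\rangle$ over the integers $n\sim X$ is at most $L^{-2ER}$.
\end{theorem}

We regard functions $f,g$ on $\Z$ as functions on states, and write $\mathfrak B_\nu(f,g)$ for the integral of $f\cdot\mathcal A_\nu g$ over all states.

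\begin{corollary}\label{cor:pair}
In the setting of Theorem \ref{thm:transfer}, let $f,g\colon\Z\to\C$ be bounded by $1$, with $f$ supported on $n\sim X$. Then $\sum_\nu\mathfrak B_\nu(f,g)\ll XL^{-E}$.
\end{corollary}

\begin{proof}
We have $|k|D\leq\exp(L^{0.41})$, so we may restrict $g$ to $[1,3X]$. The states with $1\leq n\leq Y$ have total mass at most $Y$, as one sees by summing first over $n$ and then over lists. Hence $\|f\|^2,\|g\|^2\leq 3X$. By Cauchy--Schwarz it suffices to show that $\langle\bar f,\mathcal A\mathcal A^*\bar f\rangle\ll XL^{-2E}$.

The operator $\mathcal Q\coloneqq(\mathcal A\mathcal A^*)^R$ is positive, so
\[
2|\langle\mathbf 1_n,\mathcal Q\mathbf 1_{n'}\rangle|\leq\langle\mathbf 1_n,\mathcal Q\mathbf 1_n\rangle+\langle\mathbf 1_{n'},\mathcal Q\mathbf 1_{n'}\rangle.
\]
The left-hand side vanishes unless $|n-n'|\leq\exp(L^{0.5})$. Theorem \ref{thm:transfer} therefore gives $\langle\bar f,\mathcal Q\bar f\rangle\ll\exp(L^{0.5})XL^{-2ER}$. By the spectral theorem and H\"older's inequality,
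\[
\langle\bar f,\mathcal A\mathcal A^*\bar f\rangle\leq\|f\|^{2-2/R}\langle\bar f,\mathcal Q\bar f\rangle^{1/R}\ll XL^{-2E}.\qedhere
\]
\end{proof}

\section{Comparison patterns}\label{sec:compare}

The \emph{basic pattern} has no free slots and has coefficient $1$. It will produce the correlation \eqref{eq:corr}. In this section we add further patterns to it so that \eqref{eq:hyp} holds.

For $i=1,2$, let $\Pi_i\coloneqq\Gamma_i\times\{1,\ldots,m_0\}$. Let $U\subset\Pi_1$ and $U'\subset\Pi_2$ be nonempty. Let $u$ and $v$ be the products of independent random labels placed in $U$ and $U'$ respectively. Then
\begin{equation}\label{eq:uv}
\exp(L^{0.3})\leq u,v\leq\exp(L^{0.41}),\qquad\PP(u=n),\ \PP(v=n)\leq\frac{(2^{m_0}m_0!)^{s_0}}{n}=\frac{L^{O_{m_0}(1)}}{n}.
\end{equation}
In the next two lemmas, norms are taken in the $L^2$ spaces of the laws of $u$ and $v$.

\begin{lemma}[Minor arcs]\label{le:minor}
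For every $N$ there is $N_1=N_1(N,m_0)$ such that, for all $\theta\in\R$ and all powers of two $Y,Y'$, at least one of the following holds.
\begin{itemize}
\item[(i)] For all $\phi,\psi$ we have $|\E\,\phi(u)\psi(v)e(\theta uv)1_{u\sim Y}1_{v\sim Y'}|\leq L^{-N}\|\phi\|\|\psi\|$.
\item[(ii)] There is a rational $a/q$ with $q\leq L^{N_1}$ and $|\theta-a/q|\leq L^{N_1}/(YY')$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that both dyadic ranges meet the range in \eqref{eq:uv}. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\leq YY'L^{-N_1}$ and $|\theta-a/q|\leq L^{N_1}/(qYY')$. If $q\leq L^{N_1}$, then (ii) holds. Otherwise we use Vinogradov's bilinear estimate
\[
\Big|\sum_{n\sim Y}\sum_{n'\sim Y'}\alpha_n\beta_{n'}e(\theta nn')\Big|^2\ll\Big(\frac{Y'}q+1\Big)(Y+q\log 2q)\sum_n|\alpha_n|^2\sum_{n'}|\beta_{n'}|^2
\]
(see \cite[Chapter 13]{ik}), with $\alpha_n=\PP(u=n)\phi(n)$ and $\beta_{n'}=\PP(v=n')\psi(n')$. By \eqref{eq:uv}, the right-hand side is $O(L^{O_{m_0}(1)-N_1}\|\phi\|^2\|\psi\|^2)$. This gives (i) for large $N_1$.
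\end{proof}

\begin{lemma}[Resampling]\label{le:kernel}
For every $N$ there are kernels
\[
\mathcal K(u,u^*)=\sum_i\psi_i(u)\overline{\psi_i(u^*)},\qquad\mathcal K'(v,v^*)=\sum_{j}\psi'_{j}(v)\overline{\psi'_{j}(v^*)}
\]
with the following properties. The number of terms and the suprema of the functions $\psi_i,\psi'_j$ are $L^{O_{N,m_0}(1)}$. If $u^*,v^*$ are independent copies of $u,v$, then for all $\theta,\phi,\psi$ we have
\[
\E\,\phi(u)\psi(v)\big(e(\theta uv)-\mathcal K(u,u^*)\mathcal K'(v,v^*)e(\theta u^*v^*)\big)\ll L^{-N}\|\phi\|\|\psi\|.
\]
\end{lemma}

\begin{proof}
Let $N_1$ be given by Lemma \ref{le:minor} with $N+1$ in place of $N$. Divide each dyadic range into $\lceil L^{N_1+N+1}\rceil$ equal intervals. Let $\mathcal V$ be the space of functions of $u$ spanned by the indicators of the intersections of these intervals with residue classes to moduli at most $L^{N_1}$. Then $\dim\mathcal V=L^{O_{N,m_0}(1)}$. Let $P$ be the orthogonal projection onto $\mathcal V$, and let $T$ be the operator from functions of $v$ to functions of $u$ with kernel $e(\theta uv)$.

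Split $T$ into $O(L)$ dyadic blocks. In case (i) of Lemma \ref{le:minor}, the block has norm at most $L^{-N-1}$. In case (ii), for each $v\sim Y'$ the function $u\mapsto e(\theta uv)1_{u\sim Y}$ is uniformly within $O(L^{-N-1})$ of an element of $\mathcal V$. Thus $\|(1-P)T\|\ll L^{-N}$.

Choose an orthonormal basis $(\tilde\psi_i)$ of $\mathcal V$, and let $Z$ be the set on which $\sum_i|\tilde\psi_i|^2\leq L^{2N}\dim\mathcal V$. Markov's inequality gives $\PP(u\notin Z)\leq L^{-2N}$. Taking Hilbert--Schmidt norms, we get $\|(1-1_Z)T\|\leq L^{-N}$. Put $\psi_i\coloneqq 1_Z\tilde\psi_i$. The operator with kernel $\mathcal K$ is then the contraction $1_ZP1_Z$, and the identity
\[
1-1_ZP1_Z=(1-1_Z)+1_Z(1-P)+1_ZP(1-1_Z)
\]
shows that $\|(1-\mathcal K)T\|\ll L^{-N}$. We construct $\mathcal K'$ in the same way from the transpose $T^{t}$. The claim now follows from
\[
T-\mathcal KT\mathcal K'^{\,t}=(1-\mathcal K)T+\mathcal K\big((1-\mathcal K')T^t\big)^t.\qedhere
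\]
\end{proof}

The \emph{comparison pattern} attached to $(U,U')$ has free slots $U\cup U'$ and coefficient
\begin{equation}\label{eq:K}
K_{U,U'}\coloneqq-(-1)^{|U|+|U'|}\mathcal K(u,u^*)\mathcal K'(v,v^*).
\end{equation}
Here $u$ is the product of the \emph{target} labels in $U$, and $v$ is the product of the \emph{source} labels in $U'$. The numbers $u^*$ and $v^*$ are the products of the auxiliary labels in $U$ and $U'$.

\begin{proposition}[Small ideal norm]\label{prop:ideal}
For every $E'$, one can choose $m_0$, the parameter $N$ in Lemma \ref{le:kernel}, and $C_1$ so that the following holds for every fixed $J\geq m_0$. The family consisting of the basic pattern and all the comparison patterns satisfies \eqref{eq:hyp} for large $x$.
\end{proposition}

\begin{proof}
Let $\phi,\phi'$ be symmetric unit vectors. Let $\varphi,\varphi'$ be obtained from them by averaging over the last slot of every group. The basic pattern contributes $\E\,e(\Theta D_{\mathrm{big}})\varphi\varphi'$ to $\mathfrak I_\Theta(\phi,\phi')$.

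Write $\mathsf E_U$ for averaging over the slots in $U$, and put $\Delta_i\coloneqq\prod_{z\in\Pi_i}(1-\mathsf E_{\{z\}})$. We claim that
\begin{equation}\label{eq:delta}
\|\Delta_1\varphi\|^2,\ \|\Delta_2\varphi'\|^2\leq(m_0+1)^{-s_0}.
\end{equation}
In each group of $\Gamma_1$, select one of the $m_0+1$ slots $1,\ldots,m_0,M$. Apply $\mathsf E_{\{z\}}$ to $\phi$ at each selected slot $z$, and apply $1-\mathsf E_{\{z\}}$ at the other $m_0$ slots. This gives $(m_0+1)^{s_0}$ mutually orthogonal projections of $\phi$, which have equal norms by symmetry. The function $\Delta_1\varphi$ is obtained from one of them by further averaging. The same argument applies to $\varphi'$, which proves \eqref{eq:delta}.

We may therefore replace $\varphi$ and $\varphi'$ by $(1-\Delta_1)\varphi$ and $(1-\Delta_2)\varphi'$, with an error of at most $2(m_0+1)^{-s_0/2}$. On expanding $\Delta_1$ and $\Delta_2$, the basic contribution becomes
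\begin{equation}\label{eq:expand}
\sum_{U,U'\neq\emptyset}(-1)^{|U|+|U'|}\,\E\big[e(\Theta D_{\mathrm{big}})\,(\mathsf E_U\varphi)(\mathsf E_{U'}\varphi')\big].
\end{equation}
In the term $(U,U')$, condition on the labels outside $U\cup U'$, and let $d$ be their product. Then $\mathsf E_U\varphi$ depends only on the labels in $U'$, $\mathsf E_{U'}\varphi'$ depends only on the labels in $U$, and the phase is $e(\Theta d\,uv)$.

The comparison pattern $(U,U')$ contributes the same expression with the opposite sign, and with this phase replaced by $\mathcal K(u,u^*)\mathcal K'(v,v^*)e(\Theta d\,u^*v^*)$. This is because \eqref{eq:K} does not involve the source labels in $U$, the target labels in $U'$, or the last slots, so all of these are averaged out. We take conditional expectations with respect to $u$ and $v$, apply Lemma \ref{le:kernel} with $\theta=\Theta d$, and use Cauchy--Schwarz in the remaining labels. The two contributions then cancel up to $O(L^{-N})$. Hence
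\[
\|\mathfrak I_\Theta\|\ll(m_0+1)^{-s_0/2}+4^{m_0s_0}L^{-N}.
\]
As $s_0\asymp\log L$, the second bound in \eqref{eq:hyp} follows by taking first $m_0$ and then $N$ large. The first bound then holds with a constant $C_1$ that does not depend on $J$.
\end{proof}

\section{Short intervals}\label{sec:short}

Fix a small group $\mathcal P_{\gamma_0}$, and put $H\coloneqq\exp(L^{0.3})$.

\begin{proposition}[Cancellation in short intervals]\label{prop:short}
Fix $C,N\geq1$. Let $\mathcal E$ be admissible, and let $\pi$ have period $q\leq L^C$, with $|\pi|\leq1$. Suppose that $|W'|\leq L^C$, and that $W'(m)$ depends only on which group primes outside $\mathcal P_{\gamma_0}$ divide $m$. Put $F_1\coloneqq\pi F_{\mathcal E}W_{\gamma_0}W'$. Then for $x^{1-2\eta}\leq X\leq x^{3/2}$ we have
\[
\int_X^{2X}\Big|\sum_{y<m\leq y+H}F_1(m)\Big|\,dy\ll XHL^{-N}.
\]
\end{proposition}

\begin{proof}
Put $\xi\coloneqq H/(XL^{N+C})$. The interval $(y,y+H]$ is a union of at most $L^{N+C}$ intervals $(ye^{j\xi},ye^{(j+1)\xi}]$ and a remainder of length $O(\xi X)$. Since $F_1\ll L^C$, it suffices to show that
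\begin{equation}\label{eq:mult}
\frac{1}{\xi X^2}\int_X^{3X}\Big|\sum_{y<m\leq ye^{\xi}}F_1(m)\Big|\,dy
\end{equation}
is negligible.

\emph{Step 1: Reduction to a triple convolution.} Apply Lemma \ref{le:trunc} separately to $W_{\gamma_0}$ and $W'$. This replaces them by $\sum_{d\mid m}\alpha_d$ and $\sum_{d'\mid m}\alpha'_{d'}$, where $d$ and $d'$ are products of at most $r$ distinct group primes, inside and outside $\mathcal P_{\gamma_0}$ respectively. The resulting error in $F_1(m)$ is $O(L^{C}(3/5)^r6^{\omega_*(m)})$, which contributes negligibly to \eqref{eq:mult}. As $W_{\gamma_0}(1)=0$, we have $\alpha_1=0$. Thus $\alpha$ is supported on $[\exp(L^{0.1}),\exp(L^{0.21})]$, and $|\alpha_d|\leq2\tau(d)$.

Let $\beta$ be the Dirichlet convolution $\alpha'*(1_{\mathcal E}-\kappa_{\mathcal E}1_{\{1\}})$. We have now replaced $F_1(m)$ by
\[
\pi(m)\sum_{dln=m}\alpha_d\beta_l.
\]
Here $\beta_l\ll L^{C}\tau(l)$, the sequence $\beta$ is supported on $l\leq x^{1-4\eta+o(1)}$, and
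\begin{equation}\label{eq:zero}
\sum_l\frac{\beta_l}{l}=0.
\end{equation}

Split the sum into $L^{O(1)}$ pieces, in each of which $d\sim Y$, $l\sim Y'$, and $d$ and $l$ lie in fixed classes modulo $q$. Put $Z\coloneqq X/(YY')$, so that $Z\geq x^{\eta}$. In a given piece, $\pi(dln)=\pi'(n)$ is periodic in $n$. Since $(dl,q)=1$, the function $\pi'$ has the same mean $\pi_0$ as $\pi$. Let $\lambda$ be the complex measure on $(Z/4,4Z]$ that has mass $\pi'(n)$ at each integer $n$, minus $\pi_0$ times Lebesgue measure. Summing over the piece, put
\[
\mathcal R(y)\coloneqq\sum_{d,l}\alpha_d\beta_l\,\lambda\Big(\Big(\frac{y}{dl},\frac{ye^{\xi}}{dl}\Big]\Big).
\]
For $X\leq y\leq3X$, the contribution of the piece to the inner sum in \eqref{eq:mult} is
\[
\mathcal R(y)+\pi_0y(e^{\xi}-1)\sum_{d,l}\frac{\alpha_d\beta_l}{dl}.
\]
By \eqref{eq:zero}, the second terms sum to zero over all the pieces.

Write $P_\alpha(s)$ and $P_\beta(s)$ for the Dirichlet polynomials of the piece, and put $\Lambda(s)\coloneqq\int z^{-s}\,d\lambda(z)$. Then
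\[
\int_0^\infty\mathcal R(y)y^{-s-1}\,dy=P_\alpha(s)P_\beta(s)\Lambda(s)\frac{e^{\xi s}-1}{s}.
\]
By Cauchy--Schwarz and Plancherel's theorem, it remains to show that
\begin{equation}\label{eq:planch}
\int_\R|(P_\alpha P_\beta\Lambda)(1+it)|^2\min\Big(1,\frac1{\xi|t|}\Big)^2dt
\end{equation}
is negligible. On this line we have $P_\alpha,P_\beta\ll L^{O(1)}$ and $\Lambda\ll1$. The range $|t|>X^2$ therefore contributes $L^{O(1)}(\xi X)^{-2}$, which is negligible. Fix a large $N_2$, and let
\[
\mathcal T\coloneqq\{|t|\leq X^2:|P_\alpha(1+it)|>L^{-N_2}\}.
\]

\emph{Step 2: The complement of $\mathcal T$.} The continuous part of $\Lambda(1+it)$ is $O(1/(1+|t|))$. The product of $P_\beta$ with the discrete part is a Dirichlet polynomial supported on integers of size $\asymp X/Y$, with coefficients $O(L^C\tau^2)$. The mean value theorem \cite[Theorem 9.1]{ik} gives
\[
\int_{-T}^{T}|(P_\beta\Lambda)(1+it)|^2\,dt\ll L^{O(1)}(1+TY/X).
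\]
We have $Y\leq\xi X$. Summing dyadically over $T\geq1/\xi$, we find that the complement of $\mathcal T$ contributes $L^{O(1)-2N_2}$ to \eqref{eq:planch}, where the $O(1)$ does not depend on $N_2$.

\emph{Step 3: The set $\mathcal T$.} Put $j\coloneqq\lceil2\log X/\log Y\rceil\ll L^{0.9}$. The polynomial $P_\alpha^j$ is supported on integers in $[Y^j,2^jY^j]$ that have $\Omega\ll L^{0.9}$ prime factors, counted with multiplicity. Its coefficients are thus at most $2^j(2j)^{\Omega}=x^{o(1)}$. Since $Y^j\geq X^2$, the mean value theorem shows that $\mathcal T$ has measure at most $L^{2jN_2}x^{o(1)}=x^{o(1)}$.

It now suffices to show that $\Lambda(1+it)\ll x^{-c}$ for $|t|\leq X^2$, with some $c=c(\eta)>0$. For $|t|\leq Z^{1/2}$, partial summation gives $\Lambda(1+it)\ll q(1+|t|)/Z$. For $Z^{1/2}\leq|t|\leq X^2\leq Z^{3/\eta}$, the continuous part is $O(Z^{-1/2})$. In the discrete part we split $n$ into classes modulo $q$. Van der Corput's derivative tests \cite[Chapter 8]{ik}, of an order bounded in terms of $\eta$, then save a fixed power of $Z$ in each class. This completes the proof.
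\end{proof}

\section{Proof of the correlation estimate}\label{sec:proof}

We now prove Theorem \ref{thm:corr}. Put $E\coloneqq N+15C+1$ and $C_2\coloneqq2C+1$. Let $E'$ be as in Theorem \ref{thm:transfer}, take the family of patterns from Proposition \ref{prop:ideal}, and fix a sufficiently large $J$. Let $D$ be a product of $J$ independent random labels from each group, and define
\[
w(n)\coloneqq\frac1n\PP(x^{1-\eta}\leq Dn\leq x^{1+\eta}).
\]
Since $1\leq D\leq\exp(L^{0.41})$, this weight satisfies \eqref{eq:w}.

\subsection{Reduction to a shift}

Put $k\coloneqq a_1b_2-a_2b_1$ and $m\coloneqq a_2\ell_1(n)$, so that $m+k=a_1\ell_2(n)$. The prime factors of $a_1a_2$ are too small to affect $F$ or $W$. The function $G'(m)\coloneqq G(m/a_1)1_{a_1\mid m}$ is again invariant.

We have $m/(a_1a_2)=n+O(L^C)$. We may therefore replace $n$ by $m/(a_1a_2)$ in the formula for $w$, with a total error of $O(x^{-1/2})$ in \eqref{eq:corr}. The condition that $n$ is an integer and the value of $\pi(n)$ are periodic in $m$, with a common period $q\leq L^{3C}$. So \eqref{eq:corr} is reduced to $a_1a_2$ times a combination, with coefficients bounded by $1$, of the $q$ sums
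\[
\E_D\sum_{m\equiv j\ (q)}\frac{1_{Dm\in\mathcal J}}{m}\,(FW)(m)\,(G'W)(m+k),\qquad\mathcal J\coloneqq[a_1a_2x^{1-\eta},a_1a_2x^{1+\eta}].
\]

From now on we write $n\coloneqq Dm$ and $n'\coloneqq D(m+k)$. As $(D,q)=1$, the condition $m\equiv j\pmod q$ is equivalent to
\[
kn\equiv j(n'-n)\pmod{|k|q}.
\]
This depends only on the residue classes $\rho,\rho'$ of $n,n'$ modulo $|k|q$. Fix these classes, and put
\[
f(n)\coloneqq\frac{F(n)}{n}1_{n\in\rho}1_{n\in\mathcal J},\qquad g(n)\coloneqq G'(n)1_{n\in\rho'}1_{1\leq n\leq x^2}.
\]
We have $a_1a_2q(kq)^2\ll L^{15C}$, and $F$ and $G'$ are invariant. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\E_D\sum_m Df(Dm)\,g(D(m+k))\,W(m)W(m+k)\ll L^{1-E}.
\end{equation}

\subsection{Reduction to an average over shifts}

Applying Corollary \ref{cor:pair} on $O(L)$ dyadic ranges gives
\begin{equation}\label{eq:total}
\sum_\nu\mathfrak B_\nu(f,g)\ll L^{1-E}.
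\end{equation}
Consider one pattern $\nu$. Let $D_0$ be the product of its shared labels and $y$ the product of its auxiliary labels. The source and target positions are $D_0m$ and $D_0m'$, where $m'\coloneqq m+ky$. A choice of shared labels has probability $D_0^{-1}\prod_\gamma V_\gamma^{t_\gamma-M}$. Hence
\begin{equation}\label{eq:unfold}
\mathfrak B_\nu(f,g)=\E\sum_mD_0f(D_0m)\,g(D_0m')\,\Xi,
\end{equation}
where the expectation is over independent shared and auxiliary labels, and
\[
\Xi\coloneqq2^{2M|\Gamma|-\omega_*(D_0m)-\omega_*(D_0m')}\prod_\gamma V_\gamma^{-2t_\gamma}\sum K_\nu.
\]
The last sum runs over the permitted ways of filling the unshared slots at both ends. Since $(z+t_\gamma)^{t_\gamma}2^{-z}$ is bounded for $z\geq0$, we have $\Xi\ll L^{O(1)}$.

Call a choice of labels \emph{generic} if the shared and auxiliary labels are all distinct and none of them divides $mm'$. For fixed $m$, a non-generic choice has probability $O(L^{O(1)}\exp(-L^{0.1}))$. To see this, choose the auxiliary labels first, and note that such a label divides $m'$ only if it divides $m$. Then choose the shared labels, and note that $mm'y$ has $O(L)$ prime factors.

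For a generic choice we have
\begin{equation}\label{eq:Xi}
\Xi=\prod_\gamma\Big(V_\gamma^{-2t_\gamma}2^{2t_\gamma-\omega_\gamma(m)-\omega_\gamma(m')}\Big)\sum K_\nu,
\end{equation}
where the unshared source slots are now filled by arbitrary distinct prime divisors of $m$ from the appropriate groups, and the target slots likewise by those of $m'$. The right-hand side of \eqref{eq:Xi} is always $L^{O(1)}$. We may thus use it for every choice of labels in \eqref{eq:unfold}, with a negligible error.

For the basic pattern, \eqref{eq:Xi} equals $W(m)W(m+k)$, and \eqref{eq:unfold} becomes the left-hand side of \eqref{eq:goal}. There are $L^{O(1)}$ comparison patterns. By \eqref{eq:total}, it remains to show that each of them contributes a negligible amount.

\subsection{Main argument}

Consider the comparison pattern $(U,U')$, for which $y=u^*v^*$. Fix $D_0$, and expand the two kernels in \eqref{eq:K}. This writes \eqref{eq:Xi} as a sum of $L^{O(1)}$ products
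\[
\psi(u^*)\psi'(v^*)\cdot W_{\gamma_0}(m)W'(m)\cdot W''(m').
\]
All the factors are $L^{O(1)}$, and $W'$ is as in Proposition \ref{prop:short}. The factor $W_{\gamma_0}(m)$ splits off because $t_{\gamma_0}=1$ and the coefficient does not involve the small groups.

We remove the weight $1/m$ by dyadic decomposition and partial summation. It is then enough to show that $X^{-1}\Sigma$ is negligible, where
\[
\Sigma\coloneqq\E\,\psi(u^*)\psi'(v^*)\sum_{m\in\mathcal I}F_1(m)F_2(m+ku^*v^*).
\]
Here $x^{1-2\eta}\leq X\leq x^{3/2}$, and $\mathcal I\subset[X,2X]$ is an interval. The function $F_1$ is as in Proposition \ref{prop:short}, with $\pi(m)=1_{D_0m\in\rho}$. The function $F_2$ is bounded by $L^{O(1)}$, and may be taken to be supported on $[1,3X]$.

Put $S_1(\theta)\coloneqq\sum_{m\in\mathcal I}F_1(m)e(\theta m)$, $S_2(\theta)\coloneqq\sum_mF_2(m)e(\theta m)$ and
\[
S_3(\theta)\coloneqq\E\,\psi(u^*)\psi'(v^*)e(k\theta u^*v^*).
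\]
Then
\[
\Sigma=\int_0^1S_1(\theta)S_2(-\theta)S_3(\theta)\,d\theta.
\]
Fix a large $N_3$. By Lemma \ref{le:minor} and \eqref{eq:uv}, we have $|S_3(\theta)|\leq L^{-N_3}$ unless $\theta$ is within $1/(2H)$ of a rational with denominator $L^{O_{N_3}(1)}$. By Parseval's identity, the complement of these arcs contributes $XL^{O(1)-N_3}$, where the $O(1)$ does not depend on $N_3$.

On the arc around one such rational $a/q'$, Gallagher's lemma \cite[Lemma 1]{gallagher} gives
\[
\int_{|\theta-a/q'|\leq1/(2H)}|S_1(\theta)|^2\,d\theta\ll\frac1{H^2}\int_\R\Big|\sum_{\substack{y<m\leq y+H\\ m\in\mathcal I}}F_1(m)e(am/q')\Big|^2dy.
\]
The values of $y$ within $H$ of an endpoint of $\mathcal I$ contribute $HL^{O(1)}$. For the other values, we bound one copy of the inner sum by $HL^{O(1)}$, absorb $e(am/q')$ into $\pi$, and apply Proposition \ref{prop:short}. The integral is therefore $X$ times a negligible quantity. We sum over the arcs and use Cauchy--Schwarz, together with $S_3\ll L^{O(1)}$ and $\int_0^1|S_2|^2\ll XL^{O(1)}$. The arcs thus contribute a negligible amount to $X^{-1}\Sigma$. Since $N_3$ was arbitrary, this proves Theorem \ref{thm:corr}.

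\section{Proofs of the main theorems}

We first detect the sets $\mathcal N_I$ by divisor sums.

\begin{lemma}\label{le:E}
Let $I\subset(0,1)$ be a nonempty open interval, and let $\eta$ be sufficiently small in terms of $I$. For large $x$ there is an admissible set $\mathcal E$ with $\kappa_{\mathcal E}\asymp1$, such that every $n\in[x^{1-3\eta},x^{1+2\eta}]$ with $\Phi_{\mathcal E}(n)>0$ lies in $\mathcal N_I$.
\end{lemma}

\begin{proof}
Choose $\theta\in I$ and an integer $j>(1-\theta)/\theta$. Let $\mathcal E$ consist of the products $p_0p_1\cdots p_j$ with
\[
\theta-\eta\leq\frac{\log p_0}{L}\leq\theta,\qquad\frac{1-\theta-5\eta}{j}\leq\frac{\log p_i}{L}\leq\frac{1-\theta-4\eta}{j}\quad(1\leq i\leq j).
\]
For small $\eta$ this set is admissible, and $\kappa_{\mathcal E}\asymp1$ by Mertens' theorem. If such a product divides $n$, then the cofactor is at most $x^{8\eta}$. Hence $P^+(n)=p_0$, and $\log P^+(n)/\log n=\theta+O(\eta)$ lies in $I$.
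\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
We may assume that $x$ is large. By discarding $a\leq\sqrt x$ and summing over dyadic ranges, with $C+1$ in place of $C$, it suffices to count the exceptional $a$ in $(x/2,x]$. Take $\sigma=1/20$, let $\eta$ and $\mathcal E$ be as in Lemma \ref{le:E}, and write $F=F_{\mathcal E}$ and $\kappa=\kappa_{\mathcal E}$. Put
\[
Y_1(a)\coloneqq\sum_{b\in B}(FW)(ab-h),\qquad Y_2(a)\coloneqq\sum_{b\in B}\big(W(ab-h)-\Wbar\big).
\]
If $a$ is exceptional, then $F(ab-h)=-\kappa$ for all $b\in B$, and so
\begin{equation}\label{eq:bad}
Y_1(a)+\kappa Y_2(a)=-\kappa\Wbar|B|.
\end{equation}

For $b\neq b'$ the forms $ab-h$ and $ab'-h$ are not proportional, because $h\neq0$. We expand the squares below and bound the diagonal terms by \eqref{eq:W}. For the other terms we use Theorem \ref{thm:corr} with $G=F$ in the first sum, and Lemma \ref{le:indep} in the second. Taking the saving $L^{-N}$ to be at most $1/|B|$, we obtain
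\[
\sum_{x/2<a\leq x}Y_1(a)^2\leq x\sum_aw(a)Y_1(a)^2\ll x|B|L^{1+6\sigma},\qquad\sum_{x/2<a\leq x}Y_2(a)^2\ll x|B|L^{6\sigma}.
\]
By \eqref{eq:bad} and \eqref{eq:W}, the number of exceptional $a$ is $O(xL^{1+12\sigma}/|B|)$, which is acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose for a contradiction that $AB-h$ contains only finitely many elements of $\mathcal N_{I'}$. Then every large $a\in A$ satisfies $ab-h\notin\mathcal N_{I'}$ for all $b\in B$. For fixed $C$ and $\min B\leq y\leq\log^Ct$, Theorem \ref{thm:few} gives
\begin{equation}\label{eq:AB}
A(t)\ll\frac{t\log^2t}{B(y)}.
\end{equation}
The same holds with $A$ and $B$ interchanged.

\emph{Step 1: One of the factors is sparse.} The set $AB$ has positive lower density, so $A(y)B(y)\gg y$ for large $y$. Say that a set is \emph{large at $y$} if it has at least $y^{1/3}$ elements in $[1,y]$. For every sufficiently large integer $y$, at least one of $A,B$ is large at $y$.

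Suppose that one of the sets is large at $y$ and the other is large at $y+1$. Put $x\coloneqq\exp(y^{1/12})$. Then \eqref{eq:AB} gives $A(t),B(t)\ll t/\log^2x$ for $\sqrt x\leq t\leq x$. Hence
\[
|AB\cap[1,x]|\leq\sum_{n\leq\sqrt x}\big(A(x/n)+B(x/n)\big)\ll\frac{x}{\log x},
\]
which is impossible for large $y$. Thus one of the sets, say $B$, is large at every sufficiently large $y$. Applying \eqref{eq:AB} with $y=\lfloor\log^Ct\rfloor$ for arbitrary $C$, and using partial summation, we conclude that
\begin{equation}\label{eq:tail}
\sum_{a\in A,\ a>z}\frac1a\ll_N(\log z)^{-N}\qquad\text{for all }N\geq1\text{ and }z\geq2.
\end{equation}

\emph{Step 2: Many integers outside $B$.} As $|A|\geq2$, we can fix $a_0\in A$ with $a_0\geq2$. Fix $\sigma\leq1/20$ with $12\sigma<\delta$, and fix a small $\eta$. Apply Lemma \ref{le:E} to $I$ and to $I'$, and denote the resulting divisor sums and means by $\Phi,\kappa$ and $\Phi',\kappa'$. Let $z$ be a large integer, put $Q\coloneqq z!$, and let $x$ be sufficiently large in terms of $z$. In the rest of the proof, implied constants do not depend on $z$.

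With $w$ from Theorem \ref{thm:corr}, consider the sum of nonnegative terms
\[
\Sigma\coloneqq\sum_{n\equiv1\ (Q)}w(n)\,(\Phi W)(n-h)\,(\Phi'W)(a_0n-h).
\]
The two linear forms are not proportional, and we have
\[
\Phi\Phi'=\kappa\kappa'+(\Phi-\kappa)\Phi'+\kappa(\Phi'-\kappa').
\]
Two applications of Theorem \ref{thm:corr}, with the forms in either order, show that the last two terms contribute $O(1/L)$. By \eqref{eq:w}, \eqref{eq:W} and Lemma \ref{le:indep}, it follows that
\begin{equation}\label{eq:lower}
\Sigma\gg\frac{\Wbar^2L}{Q}.
\end{equation}
Every $n$ that contributes to $\Sigma$ satisfies $n-h\in\mathcal N_I$ and $a_0n-h\in\mathcal N_{I'}$. The second condition implies that $n\notin B$.

\emph{Step 3: Conclusion.} By hypothesis and \eqref{eq:W}, the integers $n\notin AB$ contribute $O(L^{1-\delta+6\sigma})=o(\Wbar^2L)$ to $\Sigma$.

If $n\in AB$ contributes, then $n$ has a divisor $a\in A$ with $a>1$, because $n\notin B$. This divisor is coprime to $Q$, so $a>z$. By \eqref{eq:tail}, the divisors $a>\sqrt x$ contribute
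\[
\ll L^{1+6\sigma}\sum_{a\in A,\ a>\sqrt x}\frac1a\ll\frac1L.
\]
For $a\leq\sqrt x$, the conditions $a\mid n$ and $n\equiv1\pmod Q$ define a progression of modulus $aQ$. On this progression, both linear forms are congruent to $-h\not\equiv0$ modulo every group prime that divides $a$. So Lemma \ref{le:indep} applies on each dyadic range. Since $\Phi,\Phi'\ll1$, the progression contributes $O(\Wbar^2L/(aQ))$.

Comparing these bounds with \eqref{eq:lower} and letting $x\to\infty$, we obtain
\[
\sum_{a\in A,\ a>z}\frac1a\gg1.
\]
For large $z$ this contradicts \eqref{eq:tail}. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:smooth}.
\end{proof}

\end{document}
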